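# Knot-surgered elliptic surfaces without 1- and 3-handles: a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that $E(n)_K$ has a handle decomposition without 1- and 3-handles whenever the knot $K$ has bridge number at most $9n/2$. This contains the theorem of Lee and Yun on fibered two-bridge knots and Stallings knots. The proof cuts each of the two pieces in the definition of knot surgery in half and pairs off the halves. It uses no Kirby diagrams, and $K$ need not be fibered.

## 1. Introduction

Problem 4.18 of Kirby's list [Ki] asks whether every closed simply connected smooth 4-manifold has a handle decomposition without 1- and 3-handles. Let $E(n)_K$ be the result of Fintushel–Stern knot surgery [FS1] on a fiber of the elliptic surface $E(n)$. Such a decomposition of $E(n)_K$ was known in the following cases:

- $n=1$, for the trefoil and for an infinite family of knots (Akbulut [A1, A2]);
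- all $n$, for the torus knots $T(2,2h+1)$ (Monden–Yabuguchi [MY]);
- all $n$, for all fibered two-bridge knots and all Stallings knots $K_m$ (Lee–Yun [LY]).

Tange [T] removed the 1-handles, but not the 3-handles, for knots of bridge number at most $9n$. We prove the following.

**Theorem.** *Let $n\ge1$, and let $K\subset S^3$ be a knot of bridge number at most $9n/2$. Then $E(n)_K$ has a handle decomposition with one 0-handle, $12n-2$ two-handles, one 4-handle, and no other handles. In particular, this holds for every $n\geq 1$ if $K$ has bridge number at most $4$.*

**Corollary** (the main theorem of [LY]). *If $K$ is a fibered two-bridge knot or a Stallings knot $K_m$, $m\in\mathbb Z$, then for every $n\ge1$ the manifold $E(n)_K$ has a handle decomposition without 1- and 3-handles.*

*Proof.* We only need to recall why $K_m$ has bridge number at most $3$. The square knot $K_0$ is the plat closure of the 6-braid $\sigma_2^3\sigma_4^{-3}$. The Stallings twist inserts $m$ full twists in the two middle strands (see the diagram in [PY, §3.1]). Thus, up to sign conventions, $K_m$ is the plat closure of $\sigma_2\sigma_4^{-1}\sigma_3^{2m}\sigma_2^{2}\sigma_4^{-2}$, which has three maxima. ∎

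**What is new.** The proofs in [MY] and [LY] use the Lefschetz fibration of genus $2g(K)+n-1$ that exists on $E(n)_K$ when $K$ is fibered [FS2]. They start from an explicit monodromy factorization, compute the images of its vanishing cycles under the monodromy of $K$, and find handle slides for each family of knots.

We use none of this. The new step is a splitting of $E(n)_K$, formula (2) below, which is read directly from the definition of knot surgery. In each half, every 1-handle comes with a cancelling 2-handle already in position, so one argument covers all $n$ and all the knots. To our knowledge, the Theorem is also new in this generality.

Two ideas are borrowed. Splitting a manifold into two pieces without 1-handles, and turning one upside down, is the strategy of [B], [MY] and [LY]. Cancelling the 1-handles of a bridge presentation against $9n$ parallel vanishing cycles is the method of Tange [T], who credits work of Akbulut and Yasui as inspiration. We assume no result from these papers.

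## 2. Definition and standard facts

All manifolds are smooth, and corners are rounded as usual.

Remove from $E(n)$ an open fibered neighborhood of a regular fiber $T$. What remains is a genus one Lefschetz fibration $\pi\colon N\to D$ over a disk, with $12n$ critical values and with $\partial N=T\times\partial D$. Let $M$ be the exterior of $K$, and write $\partial M=\mu\times\lambda$, meridian times longitude. By definition,

$$E(n)_K=(S^1\times M)\cup N,\qquad\text{glued by identifications}\quad S^1\times\mu=T,\quad \lambda=\partial D. \tag{1}$$

This is the fiber sum of $E(n)$ with $S^1\times(\text{0-surgery on }K)$ along $T=S^1\times\mu$. The proof works for any choice of the identifications in (1). Define two curves in $T$ by

$$a=\{\mathrm{pt}\}\times\mu,\qquad b=S^1\times\{\mathrm{pt}\}.$$

We use three textbook facts.

**(A) Vanishing cycles of $E(n)$** (Moishezon [Mo]; see [GS, Chapter 8]). Given two simple closed curves $a,b\subset T$ that meet transversely once, the critical values can be joined to $\partial D$ by disjoint arcs whose vanishing cycles, in order along $\partial D$, are $a,b,a,b,\dots,a,b$. By rechoosing the arcs, three consecutive cycles $b,a,b$ can be replaced by $a,b,a$. (This is the braid relation, realized by two Hurwitz moves.)

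**(B) Lefschetz handles** (Kas [Ka]; [GS, §8.2]). Consider a Lefschetz fibration with fiber $T$ over a disk, trivialized over a thin collar $\Delta$ of a boundary arc. Join the critical values by disjoint arcs to points $p_i$ on the inner edge of $\Delta$, and let $v_i\subset T$ be the vanishing cycles. Then the total space is obtained from $T\times\Delta$ by attaching 2-handles along the circles $v_i\times\{p_i\}$. This identification is the identity over the boundary arc.

**(C) Cancellation** ([GS, §4.2]). A 2-handle cancels a 1-handle if its attaching circle meets the belt sphere of the 1-handle transversely in one point. The framing does not matter.

## 3. Proof of the Theorem

Let $k$ be the bridge number of $K$.

**Lemma.** *Let $I$ be an interval and $t$ an interior point. Attach $k$ two-handles to $I\times M$, with any framings, along disjoint meridians in $\{t\}\times\partial M$. The result is a 4-ball with $k-1$ two-handles attached.*

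*Proof.* A bridge sphere cuts $M$ into the exteriors $H$ and $H'$ of two trivial $k$-string tangles.

The $k$ bridge disks $d_1,\dots,d_k$ in $H$ cut it into a ball. So $H$ consists of a 0-handle and $k$ one-handles with cocores $d_i$. The $i$-th string has a meridian $\mu_i\subset\partial H$, disjoint from the bridge sphere, that crosses $\partial d_i$ once and misses the other disks. Any two families of $k$ disjoint meridians in the torus $\partial M$ are isotopic, so we may take the given meridians to be the $\mu_i$.

In $H'$, choose $k-1$ disjoint disks, with boundaries on the bridge sphere, that separate the strings from one another. Their neighborhoods are 2-handles attached to $H$ away from the $\mu_i$. Each remaining piece of $H'$ is the exterior of an unknotted arc in a ball. Such a piece is $(\text{annulus})\times[0,1]$, attached along $(\text{annulus})\times\{0\}$, so it is only a collar. Hence $M$ is $H$ with $k-1$ two-handles attached.

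Now multiply by $I$. The belt spheres of the 1-handles of $I\times H$ are the spheres $\partial(I\times d_i)$. The circle $\{t\}\times\mu_i$ crosses the $i$-th sphere once and misses the others. By (C), the $k$ given handles turn $I\times H$ into a 4-ball. The $k-1$ two-handles of $I\times M$ remain. ∎

### Step 1. Cut the base disk in half

Choose arcs as in (A), and replace each block $a,b,a,b$ by $a,a,b,a$. Every fourth vanishing cycle is now $b$, and all the others are $a$.

Cut $D$ into two disks $D_+$ and $D_-$ along a proper arc that misses the chosen arcs and has $6n$ consecutive ones on each side. Each disk has at least one and at most $\lceil 3n/2\rceil$ vanishing cycles $b$. So the number of vanishing cycles $a$ in each disk is at least

$$6n-\lceil 3n/2\rceil=\lfloor 9n/2\rfloor\ge k.$$

Put $N_\pm=\pi^{-1}(D_\pm)$, and let $\lambda_\pm=D_\pm\cap\partial D$ be the two resulting arcs of $\lambda=\partial D$.

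### Step 2. Cut the 4-manifold in half

Write $S^1=I_+\cup I_-$ as a union of two intervals, and set

$$X_+=(I_+\times M)\cup N_+,\qquad X_-=(I_-\times M)\cup N_-. \tag{2}$$

By (1), the two parts of $X_+$ meet exactly in

$$(I_+\times\mu\times\lambda)\cap(S^1\times\mu\times\lambda_+)=I_+\times\mu\times\lambda_+ .$$

This is a solid torus in the boundary of each part. So $X_+$ is a compact codimension zero submanifold of $E(n)_K$, and likewise so is $X_-$. Each is the closure of the complement of the other. Therefore

$$E(n)_K=X_+\cup_\partial X_- .$$

### Step 3. Each half is a 4-ball with 2-handles

We treat $X_+$. The argument for $X_-$ is identical.

Let $\Delta=\lambda_+\times[0,1]$ be a thin collar of $\lambda_+$ in $D_+$, and extend the trivialization $T\times\lambda_+$ over it. By (B), $X_+$ is obtained from

$$(I_+\times M)\cup(T\times\Delta)$$

by attaching $6n$ two-handles in distinct fibers, along circles $a\times\{p_i\}$ or $b\times\{p_i\}$. Call these the *$a$-handles* and the *$b$-handles*.

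Consider the annulus $A=I_+\times\mu\subset T$, and take $a$ to be its core $\{t\}\times\mu$. The torus $T$ is obtained from $A$ by attaching a band $h^1$ along the arc $b\setminus A$, and then a disk $h^2$ disjoint from $a\cup b$. Thus $T\times\Delta$ is obtained from $A\times\Delta$ by attaching a 1-handle $h^1\times\Delta$ and a 2-handle $h^2\times\Delta$. Moreover,

$$(I_+\times M)\cup(A\times\Delta)=I_+\times\bigl(M\cup(\mu\times\Delta)\bigr)\cong I_+\times M,$$

because $\mu\times\Delta$ is just a collar on the annulus $\mu\times\lambda_+\subset\partial M$. Under this identification, the circles $a\times\{p_i\}$ are disjoint meridians in $\{t\}\times\partial M$. They miss both $h^1\times\Delta$ and $h^2\times\Delta$.

By Step 1 there are at least $k$ $a$-handles and at least one $b$-handle. We can therefore build $X_+$ from $I_+\times M$ in the following order.

1. Attach $k$ of the $a$-handles. By the Lemma, the result is a 4-ball with $k-1$ two-handles.
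2. Attach the 1-handle $h^1\times\Delta$ and one $b$-handle. The curve $b$ runs over $h^1$ exactly once, so these two handles cancel by (C).
3. Attach the 2-handle $h^2\times\Delta$ and the remaining $6n-k-1$ Lefschetz 2-handles.

Hence $X_+$ is a 4-ball with $(k-1)+1+(6n-k-1)=6n-1$ two-handles attached, and so is $X_-$.

Turned upside down, $X_-$ consists of $6n-1$ two-handles and one 4-handle attached to $\partial X_+$. This gives a decomposition of $E(n)_K$ with one 0-handle, $12n-2$ two-handles and one 4-handle. ∎

## 4. Two further consequences

1. For **every** knot $K$, the manifold $E(n)_K$ needs no 1- or 3-handles once $n\ge 2k/9$, where $k$ is the bridge number of $K$.

2. For coprime $p,q\geq 2$, the Dolgachev surface $E(1)_{p,q}$ is diffeomorphic to $E(1)_{T(p,q)}$ [FS3], and the torus knot $T(p,q)$ has bridge number at most $\min(p,q)$. So $E(1)_{p,q}$ needs no 1- or 3-handles when $\min(p,q)\le4$. The case $(2,3)$ is due to Akbulut [A1], and the case $\min(p,q)=2$ to Monden and Yabuguchi [MY].
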